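# Optimal Compression of Concurrent Traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A word over a partially commutative alphabet is to be compressed so that it can be recovered up to commutations. The best possible rate is Savari's interchange entropy. Her universal schemes, which compress a normal form of the word, were known to reach this rate for a restricted collection of alphabets. We settle the question for all alphabets. Every regular normal form is optimal for every memoryless source, and for every stationary ergodic source whose letters form a connected dependence graph. It is optimal for all ergodic sources if and only if the independence graph has no induced 4-cycle. A one-pass Lempel–Ziv algorithm on traces is optimal without any restriction. Finally, over a fixed alphabet, the smallest grammar of a trace is approximated within a logarithmic factor in linear time.

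## 1—Introduction

The log of a concurrent system lists in some order actions that need not have been ordered at all. Two logs that differ by exchanges of adjacent independent actions describe the same execution. Their common class is called a *trace*, or a *heap* [6, 9]. Logs are stored, and even analyzed, in compressed form [14]. A compressor that only has to preserve the trace need not pay for the accidents of the interleaving.

Two lines of work address this problem. Savari [17] introduced the optimal rate for a random source, the *interchange entropy*. She considered universal schemes in which the input is put in Foata or lexicographic normal form and handed to an ordinary lossless compressor. She showed that the interchange entropy is attained for a large collection of dependence alphabets, which leaves the general case open. Alur, Chaudhuri, Etessami, Guha and Yannakakis [2] introduced the compression of an individual trace, where one looks for an equivalent word with a short description, such as a small grammar. To our knowledge, no logarithmic approximation was known for the smallest such grammar.

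In this paper we treat all alphabets and all stationary ergodic sources. We also treat at once all *regular* normal forms, that is, all systems of representatives recognized by a finite automaton. We show that each of them attains the interchange entropy if the source is memoryless, or if the letters it emits form a connected dependence graph. Some hypothesis is needed: when the independence graph has an induced 4-cycle, every regular normal form fails on some finite-state source. This is the only obstruction.

The difficulty is that a compressor reading the normal form cuts the trace at places which are not cuts of the source word, and which depend on the whole input. We therefore bound the total description length of the factors simultaneously for *all* factorizations of a typical trace. Comparing two families of cuts of one heap is a technique used by Abbes [1] for laws of large numbers under Bernoulli measures. Here it is applied to a sub-additive code length, and no independence is available.

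For the remaining alphabets, we give a Lempel–Ziv algorithm whose dictionary consists of traces. It is optimal for every alphabet and every source. Unlike a block code, it has no parameter to tune and reads its input once. For finite-state sources its redundancy is $O(\log\log n/\log n)$ per letter, as in the classical bound for words [15].

We also obtain two guarantees without any probabilistic assumption. A regular normal form multiplies the empirical entropy rate by at most the maximal number of pairwise independent letters. The lexicographic form multiplies the size of the smallest grammar by at most a constant depending on the alphabet, which yields the logarithmic approximation.

Section 2 works out by hand an example showing both the success and the failure of a normal form. Section 3 fixes the definitions. Section 4 proves an equipartition property for traces and the bound on factorizations. Section 5 contains the main theorem on normal forms, and Section 6 the universal algorithm. Section 7 deals with individual words.

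## 2—Normal Forms on an Example

Let one thread perform actions $a_0,a_1$, and another actions $b_0,b_1$. Actions of different threads commute. A barrier $\#$ commutes with nothing. Fix $\nu\in[0,1)$ and repeat independently the following round.

1. Draw a fair bit $i$.
2. Write $a_ib_i$ or $b_ia_i$, with equal probabilities.
3. With probability $\nu$, write $\#$.

Let $H(\nu)$ be the binary entropy of $\nu$. A round has mean length $2+\nu$ and carries $2+H(\nu)$ bits. The trace forgets Step 2 and nothing else, so its entropy per letter is:
$$h=\frac{1+H(\nu)}{2+\nu}.$$

Order the letters by $a_0<a_1<b_0<b_1<\#$, and replace the log by the lexicographically least equivalent word. If $\nu>0$, this word is a concatenation of independent segments:
$$a_{i_1}\cdots a_{i_G}\;b_{i_1}\cdots b_{i_G}\;\#,$$
where $G$ is geometric with mean $1/\nu$. A segment has entropy $(1+H(\nu))/\nu$ and mean length $(2+\nu)/\nu$. The normal form thus has entropy $h$ per letter.

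If $\nu=0$, the normal form lists the whole first thread and then the whole second thread. Its blocks of length $k$ are asymptotically uniform over $2^{k+1}$ words. A compressor that relies on block statistics spends one bit per letter, whereas $h=1/2$.

Hence arbitrarily rare barriers make this normal form optimal, and without them it loses a factor 2. The computation for $\nu>0$ was easy because each $\#$ cuts all equivalent words at the same place. A general connected alphabet has no such letter.

## 3—Traces, Sources and Compression Rates

We refer to [9] for traces and to [8] for information theory. Logarithms are in base 2.

### 3.1 — Trace Monoids. Events

Let $\Sigma$ be a fixed alphabet with $\sigma\ge2$ letters. Let $I$ be a symmetric irreflexive relation on $\Sigma$, called *independence*, and let $D$ be its complement, called *dependence*. Two words are *equivalent* if one is obtained from the other by exchanges of adjacent independent letters. The class of $x$ is the *trace* $[x]$. Traces form a monoid $\mathcal M$ with unit $1$. We denote by $\alpha$ the largest number of pairwise independent letters.

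The *events* of a word $x=x_1\cdots x_n$ are its positions, labelled by their letters. They carry the partial order $\preceq$ generated by the pairs $i\le j$ with $(x_i,x_j)\in D$. We use the following standard facts.

* The words equivalent to $x$ are those read along the linear extensions of $\preceq$. Reading any given set of events along two linear extensions yields equivalent subwords.
* Factorizations $[x]=t_1\cdots t_s$ correspond to chains of down-sets $\emptyset=F_0\subseteq\dots\subseteq F_s$, where $F_s$ contains all events and $t_j$ is read on $F_j\setminus F_{j-1}$. A down-set is determined by its number of occurrences of each letter.
* Antichains have at most $\alpha$ elements. By Dilworth's theorem, the events can be partitioned into at most $\alpha$ chains.
* Let $\pi_C$ erase the letters outside $C\subseteq\Sigma$. Two words are equivalent if and only if they have the same image under $\pi_{\{a,b\}}$ for all $(a,b)\in D$.

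### 3.2 — Regular Normal Forms

**Definition 3.1.** *A* regular normal form *is a map $N$ choosing a word $N(t)$ in each trace $t$, such that the language $N(\mathcal M)$ is regular.*

The lexicographically least representative, denoted by $\operatorname{lex}(t)$, is an example [3]. So is the Foata form [6], with each layer written in alphabetical order.

Given $N$, we fix a deterministic automaton for $N(\mathcal M)$ in which every state lies on an accepting path. Let $q$ be its number of states.

**Lemma 3.2.** *A trace contains at most $q^2$ words that are factors of words of $N(\mathcal M)$.*

*Proof.* Suppose that equivalent words $v,v'$ label paths with the same two endpoints. Then $uvw$ and $uv'w$ are both accepted, for some $u,w$. Being equivalent, they are equal, and so $v=v'$. ∎

### 3.3 — Sources. Interchange Entropy

A *source* is a stationary ergodic process $(X_n)_{n\ge1}$ with values in $\Sigma$. It is *memoryless* if the $X_n$ are independent. It is *finite-state* if $X_n$ is the label of the $n$-th transition of a stationary irreducible finite Markov chain, parallel transitions being allowed.

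Put $T_n=[X_1\cdots X_n]$, and let $P_n$ be its law. The entropies $H(T_n)$ are sub-additive, and the *interchange entropy* [17] is:
$$h=\lim_{n\to\infty}H(T_n)/n.$$

The *components of the source* are the connected components of the graph induced by $D$ on the letters of positive probability. For each component $C$, sub-additivity again allows us to define:
$$h_C=\lim_{n\to\infty}H(\pi_CT_n)/n,\qquad h^+=\sum_Ch_C.$$

**Lemma 3.3.** *One has $h\le h^+$. Equality holds if at most one component has more than one letter, and also if the source is memoryless.*

*Proof.* The trace $T_n$ and the family $(\pi_CT_n)_C$ determine each other. Hence $h_C\le h\le h^+$. If $C$ is a single letter, then $H(\pi_CT_n)\le\log(n+1)$ and $h_C=0$. This gives the first case of equality.

For a memoryless source, condition on all the lengths $|\pi_CT_n|$. The projections become independent, each with a law depending only on its own length. Therefore $H(T_n)\ge\sum_CH(\pi_CT_n)-\sigma\log(n+1)$. ∎

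### 3.4 — Block Entropy. Lempel–Ziv Coding

Cut a word $y$ of length $n$ into $\lfloor n/k\rfloor$ consecutive *$k$-blocks* and a remainder. Let $\widehat H_k(y)$ be the entropy of the empirical law of the blocks. The *empirical entropy rate* of a sequence of words $y^{(n)}$ of lengths $n$ is:
$$\rho\bigl(y^{(n)}\bigr)=\limsup_{k\to\infty}\;\limsup_{n\to\infty}\;\widehat H_k\bigl(y^{(n)}\bigr)/k.$$
This is the block-entropy form of the finite-state compressibility of Ziv and Lempel [19].

Their algorithm LZ78 cuts $y$ into phrases, each being the shortest non-empty prefix of the remaining input that is not an earlier phrase. Only the last phrase may be a repetition. If there are $s$ phrases, the output has at most $s\log s+O(s)$ bits.

## 4—Costs and Cuts

### 4.1 — The Cost Associated with a Weight

A *weight* is a function $p:\mathcal M\to[0,1]$ of total mass at most 1. Put $p_0(t)=\sigma^{-|t|}/(|t|(|t|+1))$ for $t\neq1$, and $p_0(1)=0$. This is a weight.

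**Definition 4.1.** *The* cost *associated with a weight $p$ is given by $c_p(1)=0$ and:*
$$c_p(t)=\min\sum_{i=1}^r\Bigl(2-\log\bigl(p(t_i)+p_0(t_i)\bigr)\Bigr),$$
*the minimum being over all factorizations $t=t_1\cdots t_r$ into non-empty traces.*

**Lemma 4.2.** *The cost is non-negative and sub-additive. With $K=3+\log\sigma$, it satisfies:*
$$c_p(t)\le2-\log p(t),\qquad c_p(t)\le K|t|,\qquad\sum_{t\ne1}2^{-c_p(t)}\le1.$$

*Proof.* Sub-additivity follows by concatenating factorizations. The first two bounds come from the factorization with one factor and from a factorization into letters. The function $(p+p_0)/4$ has mass at most $1/2$. Hence the cost is non-negative, and the last sum is at most $\sum_{r\ge1}2^{-r}$. ∎

We also record a form of Ziv's inequality (see [8]).

**Lemma 4.3.** *If no trace occurs more than $d$ times among $t_1,\dots,t_s$, then every weight $Q$ satisfies $s\log(s/d)\le-\sum_j\log Q(t_j)$.*

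*Proof.* The arithmetic mean of the $Q(t_j)$ is at most $d/s$, hence so is their geometric mean. ∎

### 4.2 — Equipartition and the Converse Bound

**Theorem 4.4.** *For every source and every weight $p$, almost surely:*
$$\liminf_{n\to\infty}-\frac1n\log p(T_n)\ge h,\qquad\lim_{n\to\infty}-\frac1n\log P_n(T_n)=h.$$

*Proof.* We use Kingman's theorem [13]: if $\theta$ is an ergodic measure-preserving map and non-negative integrable functions satisfy $g_{n+m}\le g_n+g_m\circ\theta^n$, then $g_n/n$ converges almost surely to $\lim\mathbb Eg_n/n$.

It applies to $g_n=c_p(T_n)$. By Lemma 4.2 and Gibbs' inequality, $\mathbb Eg_n\ge H(T_n)$, so the limit is at least $h$. Since $-\log p\ge c_p-2$, the first assertion follows.

Now take $p(t)=P_{|t|}(t)/(|t|(|t|+1))$ for $t\ne1$, and $p(1)=0$. The first assertion gives the lower bound in the second. For this weight $\mathbb Eg_n\le H(T_n)+O(\log n)$, so $g_n/n\to h$. As in Barron's lemma [4], we have:
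$$\mathbb P\bigl(P_n(T_n)\le n^{-2}2^{-g_n}\bigr)\le n^{-2}\sum_{|t|=n}2^{-c_p(t)}\le n^{-2}.$$
The Borel–Cantelli lemma gives the upper bound. ∎

**Corollary 4.5.** *Let an encoder map words to binary strings, so that the output and the length of the input determine the trace of the input. Then its output on $X_1\cdots X_n$ has at least $hn-o(n)$ bits, almost surely.*

*Proof.* Let $\ell(t)$ be the least output length over the words of $t$. At most $2^j$ traces of a given length have $\ell(t)=j$. Apply Theorem 4.4 to the weight defined on non-empty traces by:
$$p(t)=\frac{2^{-\ell(t)}}{(\ell(t)+1)(\ell(t)+2)\,|t|\,(|t|+1)}.\qquad∎$$

### 4.3 — The Cost of a Factorization

The first point below uses the classical device of covering a sample path by blocks of fixed length (see [18]). The second point extends it to cuts that the source word does not display.

**Proposition 4.6.** *Fix a source and $\varepsilon>0$. For each of the two statements below, there are a weight $Q$ and a constant $B$ such that, almost surely, the statement holds for all large $n$.*

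1. *For every factorization of the word $X_1\cdots X_n=y_1\cdots y_s$ into non-empty words:*
$$-\sum_j\log Q([y_j])\le(h+\varepsilon)n+Bs.$$
2. *For every factorization of the trace $T_n=t_1\cdots t_s$ into non-empty traces:*
$$-\sum_j\log Q(t_j)\le(h^++\varepsilon)n+Bs.$$

*Proof.* Given $m$, the *window* $W_i$ consists of the positions $i+1,\dots,i+m$. We use the same symbol for the trace read there. A *grid* is the family of the windows $W_i$, $0\le i\le n-m$, with $i$ in a given class modulo $m$. There are $m$ grids, and each covers all but at most $2m$ positions.

*Proof of point 1.* Choose $m$ such that $(H(T_m)+2)/m<h+\varepsilon$. Let $c$ be the cost associated with $P_m$, so that $\mathbb Ec(T_m)\le H(T_m)+2$. Let $Q=2^{-c}$ on non-empty traces, and $Q(1)=0$.

By Birkhoff's theorem, $\sum_ic(W_i)=n\,\mathbb Ec(T_m)+o(n)$ almost surely. For large $n$, some grid therefore has total cost at most $(h+\varepsilon)n$. All but at most $s-1$ windows of this grid lie inside a single $y_j$. Charge these windows their cost, and every other letter $K$. Sub-additivity gives $\sum_jc([y_j])\le(h+\varepsilon)n+Km(s+1)$.

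*Proof of point 2.* We claim the following.

$(\Diamond)$ *For each component $C$, there are a cost $c^C$ and a constant $B_C$ such that, almost surely, for all large $n$ and all factorizations of $T_n$:*
$$\sum_jc^C(\pi_Ct_j)\le(h_C+\varepsilon/\sigma)n+B_Cs.$$

This suffices. Indeed, put $Q(t)=2^{-\sigma}\prod_C2^{-c^C(\pi_Ct)}$ if all letters of $t$ have positive probability, and $Q(t)=0$ otherwise. A trace of the first kind is determined by its projections, and $\sum_{t\in\mathcal M}2^{-c^C(t)}\le2$. So $Q$ is a weight, and summing $(\Diamond)$ over $C$ gives the result.

*Proof of $(\Diamond)$.* Call *$C$-events* the events labelled in $C$. Since $C$ is connected, there is a word $w$ over $C$, containing all its letters, such that consecutive letters of $ww$ are dependent.

Suppose that $ww$ occurs as a subsequence strictly between two $C$-events $e<e'$. Then $e\preceq e'$. To see this, go from $e$ to an occurrence of its letter in the first copy of $w$. Follow the subsequence to an occurrence of the letter of $e'$ in the second copy, and then go to $e'$.

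Given $R$, call a window *exposed* if the $R$ source letters following it do not contain $ww$ as a subsequence. Each letter of $C$ occurs infinitely often, almost surely. So the probability $\delta_R$ of being exposed tends to 0. Choose $m$ and $R$ such that:
$$\frac{H(\pi_CT_m)+2}m+K\delta_R<h_C+\frac\varepsilon\sigma.$$
Let $c^C$ be the cost associated with the law of $\pi_CT_m$. By Birkhoff's theorem, almost surely and for large $n$, some grid satisfies:
$$\sum_{W\text{ in the grid}}\Bigl(c^C(\pi_CW)+Km\,\mathbf 1_{\{W\text{ exposed}\}}\Bigr)\le(h_C+\varepsilon/\sigma)n.\tag{1}$$

Say that a down-set $F$ *splits* a window if it contains some of its $C$-events but not all. Let $W$ be the first non-exposed window of the grid split by $F$, if there is one, and let $e\notin F$ be a $C$-event of $W$. Every $C$-event more than $R$ positions after $W$ lies above $e$, hence outside $F$. Thus $F$ splits at most $R+1$ non-exposed windows of the grid.

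Now let $F_0\subseteq\dots\subseteq F_s$ be the down-sets of a factorization. Represent $\pi_Ct_j$ by the $C$-events of $F_j\setminus F_{j-1}$, read in the order of the source. If no $F_j$ splits a window, then its $C$-events form a contiguous factor of one of these words.

Charge each non-exposed, unsplit window $W$ the amount $c^C(\pi_CW)$, and every other $C$-event $K$. The exposed windows are paid for in (1). The split non-exposed windows and the two ends of the word contain at most $m(R+1)s+2m$ events. This proves $(\Diamond)$ with $B_C=Km(R+3)$. ∎

## 5—Optimality of Normal Forms

### 5.1 — Statement of the Result

For fixed $k$, a word $y$ of length $n$ can be described with $(n/k)\widehat H_k(y)+O(\log n)$ bits. One gives the empirical law of its blocks, the rank of the block sequence among those with that law, and the remainder. By Corollary 4.5, every normal form therefore satisfies $\rho(N(T_n))\ge h$ almost surely.

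**Definition 5.1.** *A normal form $N$ is* optimal *for a source if $\rho(N(T_n))=h$ almost surely.*

**Theorem 5.2.** *Let $N$ be any regular normal form.*

1. *For every source, $h\le\rho(N(T_n))\le h^+$ almost surely. In particular, $N$ is optimal if the source is memoryless, and also if its letters of positive probability induce a connected dependence graph.*
2. *$N$ is optimal for all sources if and only if the graph $(\Sigma,I)$ has no induced 4-cycle. If there is such a cycle, $N$ fails to be optimal for some finite-state source.*

The negative part concerns block statistics. It says nothing about a compressor that would first undo the normal form. On the positive side, the usual algorithm can be used unchanged.

**Corollary 5.3.** *Suppose that $h=h^+$, as in the cases of Lemma 3.3. Then, for every regular normal form $N$, the output of LZ78 on $N(T_n)$ has $hn+o(n)$ bits almost surely.*

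*Proof.* The $s$ phrases give a factorization of $T_n$. By Lemma 3.2, no trace occurs in it more than $q^2+1$ times. Lemma 4.3 and point 2 of Proposition 4.6 give:
$$s\log s\le(h+\varepsilon)n+O(s).\tag{2}$$
This forces $s=O(n/\log n)$, so the output has at most $(h+\varepsilon)n+o(n)$ bits. Let $\varepsilon$ tend to 0 along a sequence. The lower bound is Corollary 4.5. ∎

### 5.2 — Back to the Introductory Example

Make the log of §2 stationary by choosing its origin at random. For $\nu>0$ the source has one component. The rate $h$ found for the lexicographic form is then the rate of every regular normal form.

For $\nu=0$ there are two components, each with $h_C=1/2$. The lexicographic form reaches the upper bound $h^+=1$. The Foata form puts $a_i$ next to its copy $b_i$, and reaches $h=1/2$. It does so only because the two threads have equal speeds. The proof of point 2 selects speeds that a given automaton cannot follow.

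### 5.3 — Proof of Theorem 5.2

We prove the upper bound in §5.3.1, and construct the unfavorable source in §5.3.2.

#### 5.3.1 The Upper Bound

Let $Q$ and $B$ be given by point 2 of Proposition 4.6. Let $y_1,\dots,y_s$ be the $k$-blocks of $N(T_n)$. By Lemma 3.2, the function $v\mapsto Q([v])/q^2$ has mass at most 1 on the factors of $N(\mathcal M)$. The blocks and the remainder form a factorization of $T_n$. Hence Gibbs' inequality yields, for large $n$:
$$s\,\widehat H_k(N(T_n))\le-\sum_j\log\frac{Q([y_j])}{q^2}\le(h^++\varepsilon)n+B(s+1)+2s\log q.$$
Divide by $sk$, and let $n\to\infty$, then $k\to\infty$, then $\varepsilon\to0$. Together with Lemma 3.3, this proves point 1.

Suppose that a source has two components with at least two letters each. Pick distinct dependent letters $a_0,a_1$ in the first and $b_0,b_1$ in the second. Then $a_0,b_0,a_1,b_1$ is an induced 4-cycle of $(\Sigma,I)$. So if there is no such cycle, Lemma 3.3 gives $h=h^+$ for every source, and $N$ is always optimal.

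#### 5.3.2 The Obstruction

Assume that $a_0,b_0,a_1,b_1$ is an induced 4-cycle. The restriction of $N$ to the traces over these four letters is a regular normal form, so we may suppose that $\Sigma$ has no other letter. A trace is then a pair of binary words, and there are $(k+1)2^k$ traces of length $k$. Let $f(v)$ be the proportion of the letters $a_0,a_1$ in a word $v$.

**Lemma 5.4.** *There are a rational $\theta\in(0,1)$ and $\eta\in(0,1/3)$ with the following property. Let $\mathcal F_k$ be the set of words $v$ of length $k$, with $|f(v)-\theta|\le\eta$, that label a path inside a strongly connected component of the automaton. Then $|\mathcal F_k|\le2^{(1-\eta)k}$ for all large $k$.*

*Proof.* Let $\Gamma$ be a strongly connected component with at least one transition. Give weight $2^\tau$ to its transitions labelled $a_0$ or $a_1$, and weight 1 to the others. Let $\lambda_\Gamma(\tau)$ be the logarithm of the spectral radius of the resulting irreducible matrix.

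By the Perron–Frobenius theorem, $\lambda_\Gamma$ is differentiable, and the paths of length $k$ in $\Gamma$ have total weight $\Theta(2^{k\lambda_\Gamma(\tau)})$. By Lemma 3.2 there are at most $q^3(k+1)2^k$ such paths. Hence $\lambda_\Gamma(0)\le1$.

Choose a rational $\theta\in(0,1)$ different from the finitely many numbers $\lambda_\Gamma'(0)$. Each function $\lambda_\Gamma(\tau)-\theta\tau$ then has a non-zero derivative at 0. So there are $\eta\in(0,1/3)$ and numbers $\tau_\Gamma\in[-1,1]$ such that:
$$\lambda_\Gamma(\tau_\Gamma)-\theta\tau_\Gamma\le1-3\eta\qquad\text{for all }\Gamma.$$
At $\tau=\tau_\Gamma$, a path with label in $\mathcal F_k$ has weight at least $2^{k(\theta\tau_\Gamma-\eta)}$. Therefore $|\mathcal F_k|=O(2^{(1-2\eta)k})$. ∎

Choose an integer $m\ge4/\eta$ such that $\theta m$ is an integer. A *packet* is a random word:
$$a_{i_1}\cdots a_{i_{\theta m}}\;b_{i_{\theta m+1}}\cdots b_{i_m},$$
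where $(i_1,\dots,i_m)$ is uniform among the binary vectors of even sum. Any proper subfamily of these bits is uniform.

Our source concatenates independent packets, starting at a uniformly chosen position of the first one. It is finite-state, the state being the position in the packet and the current parity. Given the starting position, $T_n$ determines all the bits emitted. Thus $h=1-1/m$. From now on we condition on the starting position.

Let $y_1,\dots,y_s$ be the $k$-blocks of $N(T_n)$. Let $w_j$ be the number of packets whose $m$ events all belong to $y_j$. The next lemma says that only these packets help in compression.

**Lemma 5.5.** *Let $\varepsilon>0$, and let $k$ satisfy $\log(k+1)/k<\varepsilon/m$. Almost surely, for all large $n$:*
$$\frac{\widehat H_k(N(T_n))}k\ge1-\frac1{sk}\sum_jw_j-2\varepsilon.\tag{3}$$

*Proof.* We use Finner's inequality [10]: if $Y_1,\dots,Y_s$ are non-negative functions of independent random variables, each variable entering at most $m$ of the functions, then $\mathbb E\prod_jY_j^{1/m}\le\prod_j(\mathbb EY_j)^{1/m}$.

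Call *schedule* the list of the numbers of letters from $\{a_0,a_1\}$ in the successive blocks. There are at most $(k+1)^s$ possible schedules. Each thread is a chain, so a schedule determines the set $E_j$ of source positions in the $j$-th block, and hence $w_j$.

Fix a deterministic schedule, and a probability law $Q$ on the traces of length $k$. The trace $Z_j$ read on $E_j$ is uniform on a set of $2^{k-w_j}$ traces. Hence $Y_j=2^{k-w_j}Q(Z_j)$ has mean at most 1. A packet meets at most $m$ of the sets $E_j$. Finner's and Markov's inequalities give:
$$\mathbb P\Bigl(\sum_j\log Y_j\ge\varepsilon n\Bigr)\le2^{-\varepsilon n/m}.$$

Take the union over all schedules, and over all $Q$ whose values are multiples of $1/s$. For fixed $k$, the number of such $Q$ is polynomial in $n$. By the choice of $k$, the resulting bounds are summable in $n$.

Almost surely and for large $n$, the inequality $\sum_j\log Y_j<\varepsilon n$ thus holds for all these choices. Take the schedule of $N(T_n)$, and for $Q$ the empirical law of the traces $[y_j]$. We obtain:
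$$sH(Q)\ge sk-\sum_jw_j-\varepsilon n.$$
Since $H(Q)\le\widehat H_k(N(T_n))$ and $n\le2sk$, this proves (3). ∎

We can now complete the proof of Theorem 5.2. Put $\varepsilon=\eta/(12m)$. Take any $k$ large enough for both lemmas, and such that $\log(2q^2(k+1))\le\varepsilon k$. Let $n$ be large, and let $\beta$ be the proportion of the blocks $y_j$ that lie in $\mathcal F_k$.

The language $N(\mathcal M)$ has at most $q^2(k+1)2^k$ factors of length $k$. Conditioning the empirical law on membership in $\mathcal F_k$ gives:
$$\widehat H_k(N(T_n))\le1+\beta(1-\eta)k+(1-\beta)\log\bigl(q^2(k+1)2^k\bigr)\le k(1-\beta\eta+\varepsilon).$$
Since $w_j\le k/m$, comparison with (3) yields $\beta\eta\le1/m+3\varepsilon\le\eta/2$. So $\beta\le1/2$.

The run of the automaton on $N(T_n)$ changes strongly connected component fewer than $q$ times. Hence at least $s/2-q\ge s/3$ blocks satisfy $|f(y_j)-\theta|>\eta$. For each of them:
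$$w_j\le\frac km\min\Bigl(\frac{f(y_j)}\theta,\frac{1-f(y_j)}{1-\theta}\Bigr)\le(1-\eta)\frac km.$$
Thus $\sum_jw_j\le(1-\eta/3)sk/m$. Using (3) once more:
$$\frac{\widehat H_k(N(T_n))}k\ge1-\frac1m+\frac\eta{3m}-2\varepsilon=h+\frac\eta{6m}.$$
The gap does not depend on $k$, so $N$ is not optimal for this source. ∎

## 6—A Universal Algorithm for Every Alphabet

By Theorem 5.2, regular normal forms cannot be optimal on every alphabet. We therefore keep the input in its original order, and use the commutations in the dictionary.

### 6.1 — The Algorithm and its Rate

Cut the input into phrases $y_1,\dots,y_s$. The phrase $y_j$ is the shortest non-empty prefix of the remaining input whose *trace* differs from $[y_1],\dots,[y_{j-1}]$. If there is no such prefix, the remaining input is the last phrase.

Let $y_0$ be the empty word. Then $[y_j]=[y_ia]$ for some $0\le i<j$ and some letter $a$. The encoder writes $(i,a)$ on $\lceil\log j\rceil+\lceil\log\sigma\rceil$ bits. The decoder is that of LZ78: starting from the empty word $z_0$, it forms $z_j=z_ia$. By induction $[z_j]=[y_j]$, so its output is equivalent to the input.

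For the dictionary, keep for each $(a,b)\in D$ a trie of the projections $\pi_{\{a,b\}}$ of all phrases, including the one being read. By §3.1, the tuple of current nodes identifies the current trace. Each letter requires a bounded number of moves in the tries and one lookup of this tuple. With hashing, the expected running time is linear.

**Theorem 6.1.** *For every independence relation and every source, the output of this algorithm on $X_1\cdots X_n$ has $hn+o(n)$ bits almost surely. For a finite-state source, its length is almost surely at most:*
$$-\log P_n(T_n)+O\Bigl(\frac{n\log\log n}{\log n}\Bigr).$$

### 6.2 — Proof of Theorem 6.1

No trace occurs more than twice among the phrases. Lemma 4.3 and point 1 of Proposition 4.6 give (2). As in Corollary 5.3, it follows that $s=O(n/\log n)$ and that the output has $hn+o(n)$ bits.

Suppose now that the source has $\kappa$ states. Let $p(t,r'\mid r)$ be the probability that, from state $r$, the next $|t|$ letters have trace $t$ and lead to state $r'$.

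A *record* consists of a factorization $t=t_1\cdots t_s$ into non-empty traces and of states $r_0,\dots,r_s$. The source *follows* it if it starts in $r_0$, and its successive blocks of lengths $|t_j|$ have traces $t_j$ and end in the states $r_j$. This event has a probability $\varpi$ satisfying:
$$\varpi\le\prod_jp(t_j,r_j\mid r_{j-1}).$$

A factorization of $t$ is determined by the letter counts of its factors. So a trace of length $n$ has at most $A_s=\binom{n+s}s^\sigma\kappa^{s+1}$ records with $s$ factors.

Call a record *poor* if $\varpi<P_n(t)/(n^3A_s)$. Summing over $t$ and over $s\le n$, we see that the source follows a poor record of length $n$ with probability at most $n^{-2}$. Almost surely it follows none for large $n$. In particular, the record formed by the phrases and the states visited at their ends is not poor.

Apply Lemma 4.3 to the weight defined on non-empty traces by:
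$$Q(t)=\frac1{\kappa|t|(|t|+1)}\sum_{r,r'}p(t,r'\mid r).$$
By concavity of the logarithm, we get:
$$s\log\frac s2\le-\log P_n(T_n)+3\log n+\log A_s+s\log\kappa+2s\log\Bigl(1+\frac ns\Bigr).$$
We have $\log\binom{n+s}s\le s\log(e(1+n/s))$ and $s=O(n/\log n)$. So all terms on the right after the first are $O(n\log\log n/\log n)$. The output length is at most $s\log s+O(s)$, and the theorem follows. ∎

## 7—Guarantees for Individual Words

We now drop the source and turn to the setting of [2]. A normal form is compared with the most compressible word of the same trace.

### 7.1 — Empirical Entropy

**Proposition 7.1.** *For every regular normal form $N$ and every sequence of words $x^{(n)}$ of lengths $n$:*
$$\rho\bigl(N([x^{(n)}])\bigr)\le\alpha\,\rho\bigl(x^{(n)}\bigr).$$

*Proof.* Write $x=x^{(n)}$ and $y=N([x])$. Let $u_1,\dots,u_r$ be the $m$-blocks of $x$, with empirical law $\hat p$. Let $y_1,\dots,y_s$ be the $k$-blocks of $y$. A trace of length $m$ has at most $(m+1)^{2\sigma}$ factors, since a factor is specified by two down-sets. Hence the following function is a weight:
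$$p(t)=(m+1)^{-2\sigma}\sum_{u\,:\;t\text{ is a factor of }[u]}\hat p(u).$$

The events common to $u_i$ and $y_j$ form a factor $t_{ij}$ of $[u_i]$. Therefore:
$$c_p(t_{ij})\le2+2\sigma\log(m+1)-\log\hat p(u_i).$$
Moreover, $[y_j]$ is the product $t_{1j}\cdots t_{rj}$, possibly followed by letters from the remainder of $x$.

Partition the events into at most $\alpha$ chains. Call $u_i$ *bad* if two consecutive events of some chain belong to $u_i$ and to different blocks of $y$, the remainder counting as a block. A chain changes block of $y$ at most $s$ times, so at most $\alpha s$ of the $u_i$ are bad.

Each chain meets $u_i$ in consecutive events of that chain. So if $u_i$ is not bad, it meets at most $\alpha$ blocks of $y$. Charging $K$ to the letters of the bad blocks and of the remainder of $x$, we obtain:
$$\sum_jc_p([y_j])\le\alpha r\bigl(\widehat H_m(x)+2+2\sigma\log(m+1)\bigr)+Km(\alpha s+1).$$
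As in §5.3.1, $s\widehat H_k(y)$ is at most the left side plus $2s\log q$. Divide by $sk$, and let $n$, then $k$, then $m$ tend to infinity. ∎

The factor $\alpha$ cannot be improved in general. Let $\alpha$ independent threads write the same fair bit in turn at each round. The log has rate $1/\alpha$, while its lexicographic form, ordered thread by thread, has rate 1.

### 7.2 — Statement of the Result for Grammars

A *grammar*, or straight-line program, for a non-empty word $x$ is a list of words ending with $x$, in which each entry is a letter or the concatenation of two earlier entries. Its size is the number of entries. Let $g(x)$ be the least size of a grammar for $x$, and put $g(t)=\min_{x\in t}g(x)$.

**Theorem 7.2.** *Every non-empty trace satisfies $g(\operatorname{lex}(t))\le4^{\sigma^2}g(t)$.*

**Corollary 7.3.** *Fix $(\Sigma,I)$. Given a word $x$ of length $n$, one can compute in time $O(n)$ a grammar for an equivalent word, of size $O(g\log(2+n/g))$ where $g=g([x])$.*

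*Proof.* The word $\operatorname{lex}([x])$ is obtained by repeatedly removing the minimal event with the least label. With one queue of positions per letter, this takes linear time.

For a word $y$ of length $n$ over a fixed alphabet, a grammar of size $O(g(y)\log(2+n/g(y)))$ can be computed in linear time [12, 16]; see also [7]. Apply this to $y=\operatorname{lex}([x])$. The bound is increasing in $g(y)$, so Theorem 7.2 concludes. ∎

Grammars for traces are also used in algorithmic group theory [11]. Finite transductions preserve grammar size up to a constant, whereas interleaving two words letter by letter does not [5]. The latter operation is the Foata form of two independent threads, so Theorem 7.2 does not extend to all regular normal forms.

### 7.3 — Proof of Theorem 7.2

We cut the trace at the successive occurrences of a letter, in a mirror image of the hitting-time decomposition of [1]. As in the argument for transductions [5], each entry of the grammar is then replaced by a bounded number of words.

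Fix a letter $z$. The *level* of an event $e$ in a word $v$ is the number of events labelled $z$ that are $\preceq e$. Let $v_{(i)}$ be the subword formed by the events of level $i$. With $k$ the number of occurrences of $z$, put:
$$S_z(v)=v_{(0)}v_{(1)}\cdots v_{(k)}.$$
Levels are non-decreasing along $\preceq$, so $S_z(v)$ is equivalent to $v$. For $i\ge1$, the word $v_{(i)}$ begins with its only occurrence of $z$.

**Lemma 7.4.** *For every independence relation on $\Sigma$, one has $g(S_z(x))\le4^\sigma g(x)$.*

*Proof.* Put $\Sigma'=\Sigma\setminus\{z\}$. We attach two families of words to each word $v$.

*Slices.* For $A\subseteq\Sigma'$, let $v^A$ be the largest down-set of $v$ with all labels in $A$. For $A\subseteq B\subseteq\Sigma'$, the *slice* $v[A,B]$ is the subword read on $v^B\setminus v^A$. There are $3^{\sigma-1}$ slices, and $v_{(0)}=v[\emptyset,\Sigma']$.

*Segments.* Let $\ell_v(b)$ be the level of the last occurrence of $b$ in $v$, or 0 if there is none. Put $\Lambda_v=\{0\}\cup\{\ell_v(b):b\in\Sigma\}$. The *segments* of $v$ are the words $v_{(i+1)}\cdots v_{(j)}$, for consecutive elements $i<j$ of $\Lambda_v$. There are at most $\sigma$ of them. Since $\ell_v(z)$ is the highest level, $S_z(v)$ is $v_{(0)}$ followed by the segments.

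We express both families for a product $uv$. For $A\subseteq\Sigma'$, let $A'$ be the set of letters of $A$ independent of the labels of all events of $u$ outside $u^A$. An event of $v$ belongs to $(uv)^A$ exactly when it and all the events below it in $v$ have labels in $A'$. Thus $(uv)^A=u^A\cup v^{A'}$. Also, $A\subseteq B$ implies $A'\subseteq B'$. Hence:
$$(uv)[A,B]=u[A,B]\;v[A',B'].\tag{4}$$

For the segments, put $k=\ell_u(z)$ and $\mu(b)=\max\{\ell_u(b'):(b,b')\in D\}$. The levels in $uv$ are as follows.

* An event of $u$ keeps its level.
* An event of level $i\ge1$ in $v$ gets level $k+i$.
* An event $e$ of level 0 in $v$ gets the maximum of $\mu(b)$ over the labels $b$ of the events $\preceq e$ in $v$. This value belongs to $\Lambda_u$.

With $A_j=\{b\in\Sigma':\mu(b)\le j\}$, it follows that:
$$(uv)_{(j)}=u_{(j)}\,v[A_{j-1},A_j]\quad(1\le j\le k),\qquad(uv)_{(k+i)}=v_{(i)}\quad(i\ge1).$$
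The slice $v[A_{j-1},A_j]$ is empty unless $j\in\Lambda_u$. The list above also shows that $\Lambda_{uv}\subseteq\Lambda_u\cup(k+\Lambda_v)$.

Write down the segments of $u$, each followed by the corresponding slice of $v$, and then the segments of $v$. This gives at most $3\sigma$ words. By the last inclusion, the segments of $uv$ are obtained by grouping consecutive ones.

Together with (4), this shows that the slices and segments of $uv$ are built from those of $u$ and $v$ with at most $3^{\sigma-1}+3\sigma$ concatenations. For a single letter, each of them is that letter or is empty, and empty words can be omitted.

Carry out this construction along a smallest grammar for $x$. At most $\sigma$ further concatenations produce $S_z(x)$. The total size is at most $(3^{\sigma-1}+4\sigma)g(x)\le4^\sigma g(x)$. ∎

It remains to obtain the lexicographic form by $\sigma$ such passes. Let $z$ be the largest letter, and write $S_z(x)=r_0\,z\,r_1\cdots z\,r_k$, where the $r_i$ contain no $z$. The greedy procedure that computes $\operatorname{lex}$ removes a $z$ only when no other event is minimal. It therefore exhausts the levels one after the other, and:
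$$\operatorname{lex}([x])=\operatorname{lex}([r_0])\;z\;\operatorname{lex}([r_1])\cdots z\;\operatorname{lex}([r_k]).\tag{5}$$

Now declare $z$ dependent on every letter, and apply the pass for the next largest letter. Each occurrence of $z$ is comparable with all events, so it stays in place. Within $r_i$, the levels differ by a constant from those computed in $r_i$ alone. This single pass thus acts on each $r_i$ separately.

Continue through the alphabet in decreasing order. By (5) and induction, the word obtained after $\sigma$ passes is $\operatorname{lex}([x])$. Starting from a word $x\in t$ with $g(x)=g(t)$, and applying Lemma 7.4 at each pass, we get $g(\operatorname{lex}(t))\le4^{\sigma^2}g(t)$. ∎
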